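# Quantum Violations of Inequality Constraints in Marginalized DAGs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A directed acyclic graph (DAG) with latent variables may impose inequalities on its observed distribution. Bell's theorem gives one graph in which such an inequality fails when the latent variable is a quantum system. We show that this happens in every semi-Markovian graph which has an inequality constraint at all. The same holds for all graphs with at most four observed variables, for graphs in which no variable has two latent parents, and for networks without communication. In these classes a graphical criterion, checkable in polynomial time, determines exactly which graphs admit a violation. For arbitrary graphs we obtain a violation unless the adjacencies and d-separations are those of a DAG without latent variables. In particular there is one whenever two variables can be e-separated but not d-separated.

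## 1 Introduction

When some variables in a DAG are unobserved, the remaining ones may satisfy inequalities as well as conditional independences. Evans (2012) gave a graphical rule for finding such inequalities, called e-separation. The independences continue to hold if the latent variables are replaced by quantum systems (Henson et al., 2014), but some inequalities do not (Bell, 1964). A graph is said to have a *gap* if it has a quantum distribution with no classical explanation.

A graph without inequality constraints is equivalent to a fully observed DAG (Evans, 2023), and so has no gap. The problem of deciding which other graphs have one goes back to Fritz (2012), Henson et al. (2014) and Pienaar (2017). Lauand et al. (2025) ask whether they all do.

Existing answers proceed largely graph by graph. Gaps are known for the triangle (Fritz, 2012), the instrumental variables model (Chaves et al., 2018; Van Himbeeck et al., 2019) and Evans's unrelated confounding model (Lauand et al., 2025; Sihag et al., 2026). These settle the case of three observed variables. Khanna et al. (2025), together with forthcoming work which they quote, settle graphs with at most six vertices including the latent ones. See also Ansanelli (2026), and Khanna et al. (2023) for a computational study of inequalities with four observed variables.

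We give an affirmative answer for semi-Markovian graphs of any size. These are the usual causal diagrams, in which each latent variable confounds one pair. We also do so for three further classes, which between them contain every graph with at most six vertices. A second theorem places no restriction on the graph, and gives a gap whenever the missing edges do not behave like those of a fully observed DAG.

Notation is set out in §2. In §3 we show how equality in an e-separation constraint produces a gap. The general results are in §4, with examples in §5 and a discussion in §6. The appendix contains the longer proofs.

## 2 Graphical Models

Let $\mathcal G$ be a DAG with observed vertices $\mathbf V$, whose latent vertices have no parents. Capital letters denote observed vertices. Each has a finite state space, and we refer to its value as its *output*. The set $\mathrm{an}(A)$ of ancestors of $A$ includes $A$, and likewise for descendants.

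Every observed vertex has a private latent variable for its own noise, which is not drawn in $\mathcal G$. Let $\Lambda(A)$ consist of this variable and the latent parents of $A$. A set of vertices is *confounded* if their sets $\Lambda$ have a common member.

For distinct $A,B$ we use the following notation.

- $A\leftrightarrow B$ means that $\{A,B\}$ is confounded. This edge is *pure* if no directed edge joins $A$ and $B$.
- $A\ast\!\!\to B$ means that $A\to B$ or $A\leftrightarrow B$.
- $A\sim B$ means that $A\ast\!\!\to B$ or $B\ast\!\!\to A$. We then call $A$ and $B$ *adjacent*, or *neighbours*, and otherwise write $A\not\sim B$.

A *collider path* is a path $A\ast\!\!\to B_1\leftrightarrow\cdots\leftrightarrow B_k\leftarrow\!\!\ast\,C$ on distinct vertices. It is an *unshielded collider* if $k=1$ and $A\not\sim C$.

We associate three sets of distributions with $\mathcal G$, allowing all finite state spaces.

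- In the classical model $\mathcal C(\mathcal G)$ the latent variables are independent, and each $A$ is a function of $\Lambda(A)$ and its observed parents.
- In the quantum model $\mathcal Q(\mathcal G)$ each latent vertex independently distributes a finite-dimensional quantum state among its children. Each observed vertex outputs the result of a measurement on the systems it receives. The measurement may depend on its observed parents.
- The independence model $\mathcal I(\mathcal G)$ is defined by the d-separations among the observed vertices.

Henson et al. (2014) prove that $\mathcal C(\mathcal G)\subseteq\mathcal Q(\mathcal G)\subseteq\mathcal I(\mathcal G)$. There is a *gap* if the first inclusion is strict.

By applying Carathéodory's theorem to one latent variable at a time, we may assume that classical latent variables take finitely many values, each with positive probability (cf. Rosset et al., 2018). A *configuration* assigns a value to each of them. Thus an outcome has positive probability if and only if some configuration produces it.

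**Lemma 2.1.** *If deleting some observed vertices from $\mathcal G$ leaves a graph with a gap, then $\mathcal G$ has a gap.*

*Proof.* Extend the quantum distribution by making the deleted variables constant. Substituting these constants into a classical representation of the extension would give one for the smaller graph. ∎

Accordingly, in each construction below we delete all the observed vertices which are not mentioned.

We need the following facts.

**(E)** If the halves of a maximally entangled state of local dimension $d$ are projected onto real unit vectors $u$ and $v$, both projections succeed with probability $(u\cdot v)^2/d$. A vertex holding halves of two such states can project them onto the maximally entangled state. This succeeds with probability $d^{-2}$, and leaves the other halves in that state.

**(KS)** Regard an orthonormal basis of $\mathbb R^5$ as a set of five lines. There is a finite family $\mathcal K$ of such bases for which no set of lines contains exactly one member of every basis (Kochen and Specker, 1967; Cabello and García-Alcaine, 1996). In particular, one cannot choose a line from each basis without choosing two orthogonal lines.

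**(FR)** There is $\epsilon>0$ such that, for all large multiples $d$ of four, a subset of $\{\pm1\}^d$ with no two orthogonal members has size at most $(1-\epsilon)^d2^d$ (Frankl and Rödl, 1987).

Say that two vertices *play the KS game* with settings $x,y\in\mathcal K$ if they measure the halves of a maximally entangled state in these bases and output $(x,a)$ and $(y,b)$, where $a$ and $b$ are the lines obtained. By (E), $a$ and $b$ are never orthogonal. The next observation goes back to Heywood and Redhead (1983).

**Lemma 2.2.** *In a classical representation of the KS game, there is no set of configurations on which every pair $(x,y)$ occurs, $a$ is a function of $x$, and $b$ is a function of $y$. In particular, one cannot fix some latent variables so that the two outputs depend on disjoint sets of the remaining ones, while every $x$ and every $y$ still occurs.*

*Proof.* Taking $x=y$ gives $a(x)=b(x)$. Hence no two of the lines $a(x)$ are orthogonal, contrary to (KS). ∎

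## 3 Instrumental Variables

The instrumental variables (IV) graph is $Z\to X\to Y$ with $X\leftrightarrow Y$. The unrelated confounding (UC) graph is $Z\leftarrow X\to Y$ with $Z\leftrightarrow X\leftrightarrow Y$, using two separate latent variables.

In a classical model for either graph, let $Z_x$ and $Y_x$ be the outputs of $Z$ and $Y$ when $X$ is replaced by the constant $x$ wherever it is an argument. These are functions of the disjoint sets $\Lambda(Z)$ and $\Lambda(Y)$, so

$$P(z,x,y)\le \Pr(Z_x=z)\Pr(Y_x=y).\tag{1}$$

This is the e-separation constraint of Evans (2012). We construct a quantum distribution which forces equality in (1) throughout its support. This determines enough about the joint behaviour of the variables $Y_x$ to contradict (KS).

**Proposition 3.1.** *If $\mathcal G$ contains an unshielded collider $Z\ast\!\!\to X\leftarrow\!\!\ast\,Y$ in which $X$ is an ancestor of $Z$ or $Y$, then $\mathcal G$ has a gap.*

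*Proof.* Take a shortest directed path from $X$ to $\{Z,Y\}$, and suppose it ends at $Y$. It avoids $Z$, and acyclicity gives $X\leftrightarrow Y$. Keep only $Z$ and this path. The inner vertices of the path will copy $X$, so (1) holds when all the copies are replaced by $x$.

*The distribution.* Let $m=|\mathcal K|$, and put

$$\mathcal T=\{(x_1,x_2,u): x_1,x_2\in\mathcal K,\ u\in x_1\cap x_2\},\qquad \mathcal Z=\mathcal T\times\{1,\dots,m\},$$

where $x_1=x_2$ is allowed. Call $\{t\}\times\{1,\dots,m\}$ the *block* of $t$. Let $\Phi$ be the set of maps $\mathcal Z\to\mathcal K$ which are bijective on each block.

The vertex $Z$ outputs $z$ from the uniform distribution $p$ on $\mathcal Z$, and $X$ learns $z$ through the edge $Z\ast\!\!\to X$. The latent parent of $X$ and $Y$ has two modes.

- With probability $1-\tau$ it sends both vertices a map $\phi$, drawn from a distribution $\mu$ on $\Phi$. Then $X$ outputs $\phi(z)$ and $Y$ outputs $\phi$.
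- With probability $\tau>0$ it sends a maximally entangled state. If $z$ is in the block of $(x_1,x_2,u)$, then $X$ projects onto $u$, and outputs $x_1$ on success and $x_2$ on failure. Then $Y$ measures in the basis output by $X$, and outputs the resulting line.

Define a distribution $q_x$ on $\Phi\cup x$ by $q_x(\phi)=(1-\tau)\mu(\phi)$, and $q_x(y)=\tau/5$ for $y\in x$. Then

$$P(z,x,y)=p(z)\,q_x(y)\,\mathbb 1\{(z,y)\in E_x\}.$$

Here $(z,\phi)\in E_x$ if $\phi(z)=x$. For a line $y\in x$ and $z$ in the block of $(x_1,x_2,u)$, we have $(z,y)\in E_x$ if either $x=x_1$ and $y=u$, or $x=x_2$ and $y\ne u$.

Write $w_x(z)=q_x\{y:(z,y)\in E_x\}$. We choose $\tau$ and $\mu$ so that:

(a) for each $x$, some coupling of $p$ and $q_x$ is supported on $E_x$;

(b) if $\sum_x w_x(z_x)=1$, then the points $z_x$ are all equal.

For (a), start with $\tau=0$ and uniform $\mu$. Draw $\phi$, and then draw $z$ uniformly from $\phi^{-1}(x)$. This coupling is positive on every edge of the bipartite graph $\{(z,\phi):\phi(z)=x\}$. That graph is connected, since points in different blocks have a common neighbour. On a connected bipartite graph, any two margins with equal total mass arise from some real edge weights. Hence all margins close to ours arise from positive weights. For small $\tau$, match each line $y\in x$ to a point in the block of $(x,x,y)$, and apply this observation to the remaining mass. This proves (a) for all small $\tau$ and all $\mu$ near the uniform distribution.

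For (b), suppose the $z_x$ are not all equal. The number of $x$ with $\phi(z_x)=x$ is positive for some $\phi$. It is zero for another, by Hall's theorem within each block: each $x$ excludes at most one position, and they do not all exclude the same one. So $\sum_x w_x(z_x)$ is a non-constant affine function of $\mu$. Having fixed a small $\tau$, we choose $\mu$ to avoid finitely many hyperplanes.

*There is no classical representation.* Suppose there is one, and let $p'$ and $q'$ be the distributions of $Z_x$ and $Y_x$. By (1), $p'(z)q'(y)\ge p(z)q_x(y)$ on $E_x$. Taking logarithms and averaging over the coupling in (a) gives

$$\sum_z p(z)\log\frac{p'(z)}{p(z)}+\sum_y q_x(y)\log\frac{q'(y)}{q_x(y)}\ge0 .$$

By Gibbs' inequality, $p'=p$ and $q'=q_x$. The event $\{(Z_x,Y_x)\in E_x\}$ therefore has the same probability as its subset $\{X=x\}$, so the two coincide.

Thus in every configuration exactly one $x$ has $(Z_x,Y_x)\in E_x$. Averaging over $\Lambda(Y)$ gives $\sum_x w_x(Z_x)=1$, so the $Z_x$ are all equal by (b). Their common value ranges over $\mathcal Z$ as $\Lambda(Z)$ varies. It follows that for every value of $\Lambda(Y)$, each $z$ is *covered* by exactly one $Y_x$, in the sense that $(z,Y_x)\in E_x$.

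Fix a value of $\Lambda(Y)$ for which at least one $Y_x$ is a line. Then all of them are lines. Indeed, suppose $Y_x\in\Phi$, and consider the block of $(x,x,u)$ for any $u\in x$. A line $Y_{x'}$ covers none of its $m$ points and a map covers exactly one, so all $m$ of the variables would have to be maps.

Finally let $u\in x\cap x'$ with $x\neq x'$. The block of $(x,x',u)$ shows that $Y_x=u$ if and only if $Y_{x'}=u$. So the lines $Y_x$ include exactly one member of each basis, contradicting (KS). ∎

**Remark 3.2.** Gaps were already known for the IV and UC graphs themselves. The construction above is quantum for the first and non-classical even for the second, so it is unaffected by any other edges at the vertices of the path. Kochen–Specker sets were used with a classical message by Cubitt et al. (2010).

## 4 Other Models

Our first general result concerns the missing edges of an arbitrary graph.

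**Theorem 4.1.** *If $\mathcal G$ has no gap, then some DAG on $\mathbf V$ has the same adjacencies and the same d-separations as $\mathcal G$.*

*Proof.* See the appendix. ∎

**Corollary 4.2.** *Suppose two observed vertices are non-adjacent, but no set of observed vertices d-separates them. Then $\mathcal G$ has a gap. Moreover, conditional independences and e-separation constraints together do not characterize $\mathcal C(\mathcal G)$.*

*Proof.* Non-adjacent vertices in a fully observed DAG can always be d-separated, so Theorem 4.1 gives a gap.

The e-separation constraints are obtained by fixing the variables in a set $\mathbf D$ wherever they occur as arguments, and applying d-separation to the graph without the edges out of $\mathbf D$. The same substitution turns a quantum model into a quantum model for that graph. Hence these constraints hold throughout $\mathcal Q(\mathcal G)$, which is strictly larger than $\mathcal C(\mathcal G)$. ∎

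### 4.1 A Complete Criterion

A graph can have a gap even when every pair of vertices is adjacent, so we also need to examine the edges which are present. Call $\mathcal G$ *reducible* if, for some total order on $\mathbf V$, not necessarily topological, the following conditions hold.

- **(R1)** Any two non-adjacent vertices are d-separated by some set of observed vertices.
- **(R2)** Each vertex, together with those of its later neighbours which are not its children, forms a confounded set.
- **(R3)** The middle vertex of each unshielded collider comes after both ends.

**Theorem 4.3.** *Suppose that $\mathcal G$ satisfies at least one of the following:*

- *(a) each latent vertex has at most two children, that is, $\mathcal G$ is semi-Markovian;*
- *(b) there are at most four observed vertices;*
- *(c) each observed vertex has at most one latent parent;*
- *(d) no directed edge joins two observed vertices which both have latent parents.*

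*Then the following are equivalent:*

1. *$\mathcal G$ has no gap;*
2. *$\mathcal C(\mathcal G)=\mathcal I(\mathcal G)$;*
3. *$\mathcal C(\mathcal G)$ is the model of a DAG without latent variables;*
4. *$\mathcal G$ is reducible.*

*Proof.* See the appendix. ∎

Private noise variables are not counted in (c) and (d). Class (d) includes all Bell scenarios and all networks of independent sources, with or without measurement settings.

Evans (2023, Theorem 1.1) shows that statement 3 holds exactly when the model is described by equality constraints alone. So **in these four classes, a graph has a quantum violation if and only if it has an inequality constraint**.

That 4 implies 2 is essentially the sufficient condition of Henson et al. (2014). The substance of the theorem is that 1 implies 4.

**Remark 4.4.** Reducibility can be decided in polynomial time. For (R1) it is enough to condition on the other observed ancestors of each pair (Richardson and Spirtes, 2002). For the order, call $A\in\mathbf K\subseteq\mathbf V$ *eligible in* $\mathbf K$ if

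- $A$ and its non-child neighbours in $\mathbf K$ form a confounded set, and
- no unshielded collider with middle vertex $A$ has an end in $\mathbf K$.

Start from $\mathbf K=\mathbf V$ and repeatedly remove any eligible vertex. If $\mathbf K$ is exhausted, the order of removal satisfies (R2) and (R3). Conversely, given such an order, the first vertex of any $\mathbf K$ is eligible, so the procedure cannot stall.

## 5 Examples

Evans (2012, Figure 4) considers the graph $X\leftrightarrow Z\leftrightarrow W\leftrightarrow Y$ with $Z\to Y$ and $W\to X$. Here $X$ and $Y$ are non-adjacent and cannot be d-separated, so there is a gap by Corollary 4.2. More generally, Lemma A.1 gives a gap for any chain of three or more pairwise confounders, whatever directed edges are added, provided that the two ends remain non-adjacent and are not both parents or spouses of a single vertex. (Spouses are vertices joined by $\leftrightarrow$.)

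Next take $R\to W\to S\to T$, with a separate latent parent for each of the six pairs. This graph has no d-separations or e-separations. Every vertex has at least two neighbours which are not its children, so none is eligible, and there is a gap.

If we add the edge $W\to T$, the order $W,S,R,T$ satisfies (R2). Every distribution is then classical. No topological order would have shown this, since $R$ is still not eligible in $\mathbf V$.

## 6 Discussion

In the classes of Theorem 4.3, either the latent variables can be eliminated or the graph supports a version of Bell's theorem. The generalized probabilistic theories of Henson et al. (2014) also respect d-separation. Hence, in these classes, if any such theory produces a non-classical distribution then quantum theory does too.

Latent vertices with parents can be handled by passing to the canonical DAG of Evans (2016). It has the same classical model and d-separations, and its quantum strategies can be carried out in the original graph by forwarding systems and values.

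We have not settled the question for all graphs. The remaining ones lie outside the four classes, satisfy the conclusion of Theorem 4.1, and are not reducible. The lemmas in the appendix apply to many of them, but we do not claim that reducibility is the right criterion in general. Our state spaces are also large, and we have not tried to minimize them.

## Appendix A: Proofs

### A.1 Collider paths

The first construction uses the measurements of Brassard et al. (1999), whose tolerance of rare detection was shown by Massar (2002).

**Lemma A.1.** *Let $A\ast\!\!\to B_1\leftrightarrow\cdots\leftrightarrow B_k\leftarrow\!\!\ast\,C$ be a collider path with $A\not\sim C$. If no $B_i$ satisfies $A\ast\!\!\to B_i\leftarrow\!\!\ast\,C$, then $\mathcal G$ has a gap.*

*Proof.* Replace the path by a shortest collider path from $A$ to $C$ among its vertices. Then $k\ge2$, and only consecutive vertices share latent parents. On the path, $A$ has no child except possibly $B_1$, and $C$ has none except possibly $B_k$.

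Let $N=2^d$. The vertices $A$ and $C$ output independent uniform vectors $z,y\in\{\pm1\}^d$, known to $B_1$ and $B_k$ respectively. Consecutive $B_i$ share maximally entangled states of local dimension $d$. The vertex $B_1$ projects onto $z$, the vertex $B_k$ onto $y$, and each other $B_i$ onto the maximally entangled state. Each outputs 1 on success and 0 otherwise. By (E),

$$P(z,\mathbf 1,y)=N^{-2}d^{3-2k}(z\cdot y/d)^2 .$$

In a classical representation, replace every $B_i$ by 1 wherever it is an argument. This does not change the event that the outcome is $(z,\mathbf 1,y)$. Now $(A,B_1)$ and $(B_2,\dots,B_k,C)$ depend on sets of latent variables which overlap only in $\nu=\Lambda(B_1)\cap\Lambda(B_2)$. Neither $A$ nor $C$ depends on $\nu$. Writing $p$ and $q$ for their distributions after the replacement, we have

$$P(z,\mathbf 1,y)=\mathbb E\, f_z(\nu)g_y(\nu),\qquad 0\le f_z\le p(z),\quad 0\le g_y\le q(y).$$

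The set $I(\nu)=\{z:f_z(\nu)g_z(\nu)>0\}$ has no two orthogonal members, and

$$N^{-2}d^{3-2k}=P(z,\mathbf 1,z)\le p(z)\,q(z)\Pr(z\in I(\nu)).$$

Take geometric means over $z$, and bound each of the three factors by its arithmetic mean. By (FR) we get $d^{3-2k}\le(1-\epsilon)^d$, which is false for large $d$. ∎

**Lemma A.2.** *If $A\ast\!\!\to B\leftrightarrow C\leftarrow\!\!\ast\,D$ with $A\not\sim C$ and $B\not\sim D$, then $\mathcal G$ has a gap.*

*Proof.* Suppose there is no gap. By Proposition 3.1, neither $B$ nor $C$ has a child among these four vertices. By Lemma A.1, $A\sim D$. By symmetry assume $D\not\to A$, so that $A\ast\!\!\to D$. Proposition 3.1 gives two further restrictions:

- if $D\to C$, then $D\not\leftrightarrow C$;
- if $A\leftrightarrow B$, then $A\not\to B$ or $A\not\leftrightarrow D$.

Let $A$ and $D$ output independent uniform $x,y\in\mathcal K$, and let $B$ and $C$ play the KS game with these settings. In a classical representation $(x,y)$ is a function of $\Lambda(A)\cup\Lambda(D)$. Hence all pairs still occur after we fix any latent variables outside this set. Fix $\Lambda(B)\cap\Lambda(C)$.

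If $D\not\to C$, the outputs of $B$ and $C$ now depend on disjoint sets of latent variables, contradicting Lemma 2.2.

If $D\to C$, we may fix all of $\Lambda(C)$, making $b$ a function of $y$. If also $A\not\leftrightarrow B$, we may fix $\Lambda(B)$, making $a$ a function of $x$. Otherwise the second restriction shows that the output of $B$ does not depend on $\Lambda(D)$. In that case choose one configuration for each $x$, and vary $\Lambda(D)$. This leaves $(x,a)$ unchanged and produces every $y$, because $y$ is a function of $x$ and $\Lambda(D)$. Both cases contradict Lemma 2.2. ∎

Write $A\prec B$ if there is an unshielded collider $A\leftrightarrow B\leftarrow\!\!\ast\,A'$, and call $A'$ a *witness*. Evans (2023) reaches a conclusion similar to the next one, for graphs without inequalities, by using partial ancestral graphs.

**Lemma A.3.** *If $\mathcal G$ has no gap, the union of the relations $\to$ and $\prec$ is acyclic.*

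*Proof.* Proposition 3.1 and Lemmas A.1 and A.2 give the following.

- **(N1)** The middle of an unshielded collider is not an ancestor of either end.
- **(N2)** A collider path with non-adjacent ends has an inner vertex which forms an unshielded collider with those ends.
- **(N3)** We never have both $A\prec B$ and $B\prec A$.

*Step 1. Let $E\prec F$ and $C\in\mathrm{an}(E)\setminus\mathrm{an}(F)$. Then $C\leftrightarrow F$. Moreover, if $H\ast\!\!\to C$ and $H$ is not a descendant of $C$, then $H$ is equal or adjacent to $F$.*

We use induction on the length of a shortest directed path from $C$ to $E$. If $C=E$ then $C\leftrightarrow F$ by definition. Otherwise, applying the hypothesis to the next vertex of the path gives $C\sim F$. Since $C\notin\mathrm{an}(F)$, and $F\notin\mathrm{an}(E)$ by (N1), the edge must be $C\leftrightarrow F$.

Now suppose $H\not\sim F$. We have $H\ne E$ and $E\not\to H$. If $H\sim E$ then $H\ast\!\!\to E$, so $F\prec E$, contrary to (N3). Hence $H\not\sim E$, and so $C\ne E$. Applying (N2) to $H\ast\!\!\to C\leftrightarrow F\leftrightarrow E$ gives $H\ast\!\!\to C\leftarrow\!\!\ast\,E$, contrary to (N1).

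*Step 2. If $A\prec B$, $B\in\mathrm{an}(E)$ and $E\prec F$, then $B\in\mathrm{an}(F)$, or $A\to F$, or $A\prec F$.*

Let $A'$ and $E'$ be witnesses, and suppose $B\notin\mathrm{an}(F)$. By (N1), neither $A$ nor $A'$ is a descendant of $B$. By Step 1 each is equal or adjacent to $F$. Since $A\not\sim A'$, both are distinct from $F$ and adjacent to it. This reasoning applies to any $F$ with $E\prec F$ and $B\notin\mathrm{an}(F)$, so it also shows that

$$E\not\prec A\quad\text{and}\quad E\not\prec A'.\tag{2}$$

If $A\ast\!\!\to F$ and $A'\ast\!\!\to F$ we are done. Otherwise some $H\in\{A,A'\}$ has $F\to H$ and $F\not\leftrightarrow H$.

We have $H\sim E$. This is clear if $B=E$. If $B\ne E$, it follows from (N1) and (N2) applied to $H\ast\!\!\to B\leftrightarrow F\leftrightarrow E$. By (N1), neither $E\to H$ nor $H\to E$ is possible, so $H\leftrightarrow E$.

Next, (N2) applied to $E'\ast\!\!\to F\leftrightarrow E\leftrightarrow H$ shows that $E'\sim H$. An edge $H\to E'$ would make $F$ an ancestor of $E'$, contrary to (N1). So $E'\ast\!\!\to H$ and $E\prec H$, contradicting (2).

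*Step 3.* If there is a closed directed walk in the union, take one with the fewest $\prec$ steps. It has at least one because $\mathcal G$ is acyclic, and at least two by (N1). Step 2 then gives a closed walk with fewer. ∎

**Lemma A.4.** *Let $\mathcal H$ be a DAG on $\mathbf V$ with the same adjacencies as $\mathcal G$. If each non-adjacent pair has a set which d-separates it in both graphs, then the graphs have the same d-separations on $\mathbf V$.*

*Proof.* The d-separations of $\mathcal G$ are represented by a maximal ancestral graph, whose adjacent pairs are those which cannot be separated (Richardson and Spirtes, 2002). It therefore has the same adjacencies as $\mathcal H$.

Two maximal ancestral graphs with the same adjacencies are Markov equivalent if they agree on the colliders in unshielded triples, and on the status of the discriminated vertex in every path which is discriminating in both (Spirtes and Richardson, 1997). In each case, any set separating the ends contains the vertex if it is a non-collider and omits it otherwise. A common separating set forces agreement. ∎

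*Proof of Theorem 4.1.* By Lemma A.3 there is a total order extending $\to$ and $\prec$. We call it the *standard order*. It is topological and satisfies (R3). Let $\mathcal H$ be obtained by orienting all adjacencies along it.

Let $A\not\sim B$, with $A$ earlier. The other predecessors of $B$ d-separate the pair in $\mathcal H$. In $\mathcal G$, a path left open by this set would be a collider path through predecessors of $B$. By (N2), one of these predecessors would form an unshielded collider with $A$ and $B$, contrary to (R3). Lemma A.4 completes the proof. ∎

### A.2 Unconfounded sets

In the remaining constructions other vertices copy a measurement setting, in order to restrict its classical origin. This idea is due to Fritz (2012), and the first lemma is his argument for the triangle, applied to a larger set. The later lemmas allow directed edges, along which a classical model could try to pass the setting.

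**Lemma A.5.** *Suppose a set of vertices has no directed edges between its members and is not confounded, but each pair in it is confounded. Then $\mathcal G$ has a gap.*

*Proof.* Take a minimal unconfounded subset $\mathbf J$, and distinct $R,S\in\mathbf J$. All of $\mathbf J\setminus\{S\}$ output a common uniform $x\in\mathcal K$, and all of $\mathbf J\setminus\{R\}$ output an independent uniform $y$. The vertices $R$ and $S$ play the KS game.

Classically, $x$ is a function of $\Lambda(A)$ for each $A\in\mathbf J\setminus\{S\}$. It is therefore a function of the intersection of these sets, which is disjoint from $\Lambda(S)$. Similarly $y$ does not depend on $\Lambda(R)$. Fixing $\Lambda(R)\cap\Lambda(S)$ now contradicts Lemma 2.2. ∎

**Lemma A.6.** *Let $T\leftrightarrow R\leftrightarrow S\leftrightarrow W$ be a path of pure edges, with $W\not\to R$ and $T\not\to S$. If neither $\{R,S,T\}$ nor $\{R,S,W\}$ is confounded, then $\mathcal G$ has a gap.*

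*Proof.* Let $x$ and $y$ be independent, each equal to 0 with probability $3/4$ and otherwise uniform on $\mathcal K$. The vertex $T$ outputs $x$ and $W$ outputs $y$. The vertices $R$ and $S$ play the KS game with these settings, except that a vertex with setting 0 just outputs 0.

In a classical representation, neither $T$ nor $W$ sees any member of $\nu=\Lambda(R)\cap\Lambda(S)$. Choose a value $\nu_0$ with

$$\Pr(x\ne0\mid\nu_0)+\Pr(y\ne0\mid\nu_0)\le\tfrac12 .$$

Given $i\in\mathcal K$, draw a configuration $\lambda$ conditional on $x=i$, and form $\lambda'$ by resetting $\nu$ to $\nu_0$. The conditioning involves only $\Lambda(R)$. So $y=0$ with probability $3/4$ at $\lambda$, and with probability at least $1/2$ at $\lambda'$.

For some $\lambda$, therefore, $y=0$ at both. Then $T$ has the same arguments at both, so $x=i$ at $\lambda'$. Thus every $x$ occurs with $\nu=\nu_0$, and by symmetry so does every $y$. This contradicts Lemma 2.2. ∎

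The next three lemmas concern four distinct vertices such that

$$R\leftrightarrow S\text{ and }R\leftrightarrow T\text{ are pure},\quad \{R,S,T\}\text{ is unconfounded},\quad W\to S\to T,\quad W\not\to R.\tag{3}$$

Write $\alpha=\Lambda(R)\cap\Lambda(S)$ and $\beta=\Lambda(R)\cap\Lambda(T)$. Note that $\beta$ is disjoint from $\Lambda(S)$.

**Lemma A.7.** *If (3) holds with $R\to W$, $R\not\leftrightarrow W$ and $W\leftrightarrow S$, then $\mathcal G$ has a gap.*

*Proof.* Let $R$ and $T$ output a common $z=(x,u,x',u')$, uniform subject to $x,x'\in\mathcal K$, $u\in x$, $u'\in x'$ and $u\perp u'$. We allow $x=x'$.

The vertices $W$ and $S$ share a maximally entangled state. The vertex $W$ measures the projections onto $u$, onto $u'$, and onto their joint orthogonal complement, and outputs $x$, $x'$ or 0 accordingly. If it outputs 0 then so does $S$. Otherwise $S$ measures in the basis received and outputs the line. Given $z$, the pair $(W,S)$ equals $(x,u)$, $(x',u')$ and $(0,0)$ with probabilities $1/5$, $1/5$ and $3/5$.

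In a classical representation, take two values of $\Lambda(R)$ which agree on $\beta$. For each, $W$ outputs 0 on a set of values of $\Lambda(W)$ of probability $3/5$. These two sets intersect. Using a value in the intersection, we can give $T$ the same arguments in both cases. Hence $z$ is a function of $\beta$, and is independent of $\Lambda(S)$.

Let $Y_x$ be the output of $S$ when it receives $x$, which is a function of $\Lambda(S)$. Then $\Pr(Y_x=u)\ge1/5$ for each $u\in x$, so equality holds. Given $z=(x,u,x',u')$, the events $Y_x=u$ and $(W,S)=(x,u)$ therefore coincide, and similarly for $(x',u')$. So $Y_x$ and $Y_{x'}$ are never orthogonal, contradicting (KS). ∎

The last two constructions involve an output bit $y$ with $P(y=1)=\eta\le1/2$, where the distribution given $y$ does not depend on $\eta$. We combine latent values from different runs, as in Wolfe et al. (2019) and Fraser (2020).

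Given a classical representation, merge latent variables with the same children, so that their number is bounded. A *box* is a product set of configurations. For each possible outcome with $y=0$, independently draw a configuration conditional on that outcome, and call it an *anchor*. Draw one further configuration $\lambda$ without conditioning.

A configuration which takes each latent variable from a specified one of these draws has bounded density with respect to the original latent distribution. By a union bound, $y=0$ throughout the box spanned by the draws, except with probability at most $\kappa\eta$. Here $\kappa$ depends neither on $\eta$ nor on the representation.

Take $\eta>0$ with $\kappa\eta<1$ and $\kappa^2\eta<1/9$. Fix the anchors so that the same bound holds over $\lambda$ alone. Then $y=0$ on the box $\mathcal B_0$ spanned by the anchors. Call a value of a set of latent variables *quiet* if $y=0$ on the box obtained by adjoining it to $\mathcal B_0$. For any set, the probability that its value is not quiet is at most $\kappa\eta$.

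**Lemma A.8.** *Suppose that (3) holds, together with one of the following:*

- *(i) $R\not\leftrightarrow W$, and either $R\not\to W$ or $W\not\leftrightarrow S$;*
- *(ii) some $W'\neq R$ has $W'\to W$, $W'\not\to R$, $W'\not\leftrightarrow R$ and $W'\not\leftrightarrow S$;*
- *(iii) some $W'\notin\{R,S\}$, possibly $T$, has a pure edge $W'\leftrightarrow W$ and $W'\not\to R$, and no three of the named vertices are confounded.*

*Then $\mathcal G$ has a gap.*

*Proof.* We use the correlation of Hardy (1993), with settings $s\in\{1,2\}$ and $y\in\{0,1\}$ and binary results $a,b$. The state is $(|00\rangle+|01\rangle+|10\rangle)/\sqrt3$. The settings $s=2$ and $y=1$ use the standard basis. The other two use the basis $(|0\rangle\pm|1\rangle)/\sqrt2$, with result 1 for the minus sign. The probabilities $h(a,b\mid s,y)$ satisfy

$$h(1,1\mid1,0)>0,\qquad h(0,1\mid2,0)=h(1,0\mid1,1)=h(1,1\mid2,1)=0 .$$

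*The distribution.* The vertex $W$, and $W'$ if present, output $y$. A latent parent of $R$ and $T$ supplies a uniform $s\in\{1,2,3\}$. A latent parent of $R$ and $S$ chooses uniformly among three modes.

- It sends a uniform element of $\Xi=\{(1,1),(2,1),(2,\star)\}$, which both $R$ and $S$ output.
- It sends a uniform bit $c$. Then $S$ outputs $c\oplus y$. The vertex $R$ outputs $(1,0)$ if $s=1$ and $(3,c)$ if $s=3$. If $s=2$, it outputs $(2,0)$ for $c=0$ and $(2,\star)$ for $c=1$.
- It sends Hardy's state. Then $S$ outputs $b$. The vertex $R$ outputs $(s,a)$ if $s\le 2$, and $(3,\star)$ if $s=3$.

The vertex $T$ reports the first coordinate of $R$'s output. It reads this from $S$ if $S\in\Xi$, and uses $s$ otherwise. Every possible outcome has the following properties.

- **(S1)** If $S\in\Xi$, then $R=S$.
- **(S2)** When $y=0$: $R=(3,c)$ for a bit $c$ implies $S=c$; $R=(2,\star)$ implies $S\ne0$; and $R=(2,0)$ implies $S\ne1$.
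- **(S3)** When $y=1$: $R=(1,1)$ implies $S\ne0$; and $R\in\{(2,1),(2,\star)\}$ implies $S\ne1$.

Suppose there is a classical representation, and choose anchors as above. Note that $R$ is a function of $\Lambda(R)$, that $S$ is a function of $y$ and $\Lambda(S)$, and that $T$ is a function of $y$, $S$ and $\Lambda(T)$.

*Step 1. Let $\mathcal B\supseteq\mathcal B_0$ be a box on which $y=0$. If $S=\xi\in\Xi$ at one point of $\mathcal B$, then $R=S=\xi$ at every point of $\mathcal B$ with the same value of $\alpha$.*

Holding $\Lambda(S)$ fixed and varying the rest shows, by (S1), that $R=\xi$ at all these points.

For a bit $c$, take an anchor with $R=(3,c)$, and let $\beta_c$ be its value of $\beta$. Hold its $\Lambda(R)$ fixed and vary the rest. By (S2) we always have $S=c$, and $T$ reports 3. So throughout $\mathcal B$, the vertex $T$ reports 3 whenever $S=c$ and $\beta=\beta_c$.

If $S=c$ at a point with our value of $\alpha$, changing $\beta$ to $\beta_c$ would make $T$ report 3 while $R=\xi$. This is impossible. Hence $S\in\Xi$ at all these points, and (S1) gives $S=\xi$.

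*Step 2. There are $\lambda_1,\lambda_2\in\mathcal B_0$, differing only in $\beta$, at which $R$ outputs $\xi_1=(1,1)$ and some $\xi_2\in\{(2,1),(2,\star)\}$ respectively.*

Take an anchor with $R=(2,\star)$ and $S=1$, and let $\beta_\star$ be its value of $\beta$. Hold its $\Lambda(R)$ fixed and vary the rest within $\mathcal B_0$. By Step 1 and (S2) we always have $S=1$. So within $\mathcal B_0$, the vertex $T$ reports 2 whenever $S=1$ and $\beta=\beta_\star$.

Let $\lambda_1$ be an anchor with $R=(1,1)$ and $S=1$, and form $\lambda_2$ by changing $\beta$ to $\beta_\star$. At $\lambda_2$ we have $S=1$ and $T$ reports 2, so (S2) gives the claim.

*Step 3.* We modify $\lambda_1$ and $\lambda_2$ so that $y=1$ in both, leaving their values of $\Lambda(R)$ unchanged and keeping their values of $\Lambda(S)$ equal. Then $S$ has the same output in both. By (S1) this output is not in $\Xi$, and by (S3) it is neither 0 nor 1. This is the required contradiction.

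In case (i), $y$ is a function of $R$ and $\Lambda(W)$, and each $\xi_j$ can occur with $y=1$. If $W\not\leftrightarrow S$, reset $\Lambda(W)$ separately in each configuration to obtain $y=1$. If $R\not\to W$, a single value of $\Lambda(W)$ works for both. In case (ii), reset $\Lambda(W')$ separately in each.

In case (iii), put $\gamma=\Lambda(W)\cap\Lambda(W')$ and $\delta=\Lambda(R)\cap\Lambda(W')$. Write $y=f(R,\Lambda(W))$ for the function at $W$. The configurations $\lambda_1$ and $\lambda_2$ agree on $\Lambda(W)$, and neither $R$ nor $S$ sees $\gamma$. So it suffices to show, for each $\xi\in\Xi$, that changing only $\gamma$ in this value of $\Lambda(W)$ can make $f(\xi,\cdot)=1$. Let $\alpha_\xi$ be the value of $\alpha$ at an anchor with $S=\xi$.

The outcome with $R=S=\xi$ and $y=1$ has probability $\eta/9>(\kappa\eta)^2$. Since $\Lambda(W)$ and $\delta$ are disjoint, some configuration $\lambda$ with this outcome has a quiet value for at least one of them. If $\Lambda(W)$ were quiet, combining it with $\alpha_\xi$ would give $R=\xi$ and $y=0$ by Step 1, whereas $f=1$ at these arguments. So $\delta$ is quiet.

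Adjoin this value of $\delta$ to $\mathcal B_0$, and let the variables outside $\Lambda(R)\cup\Lambda(W)$ range freely. We still have $y=0$ on this box. Consider its point which has $\alpha=\alpha_\xi$, takes $\Lambda(W')\setminus\gamma$ from $\lambda$, and takes everything else from $\lambda_1$. By Step 1, $R=S=\xi$ there.

Now give $\gamma$ its value from $\lambda$, which leaves $R=\xi$. If $y$ stayed at 0, then $S$ would stay at $\xi$. All the arguments of $W'$ would then be the same as at $\lambda$, where it outputs $y=1$. Hence $y$ becomes 1, as required. ∎

**Lemma A.9.** *Suppose that (3) holds, that $W\not\to T$, and that $\{W,S,T\}$ is the only confounded triple among the four vertices. Then $\mathcal G$ has a gap.*

*Proof.* Let $\mathcal T$ be as in §3, and let $\sigma$ permute $\mathcal K$ in a single cycle. The vertex $R$ outputs a uniform $r\in\mathcal K\cup\mathcal T$, which $S$ learns from their latent parent. The common parent of $W,S,T$ supplies $y$, and a maximally entangled state for $S$ and $T$. Both $W$ and $T$ output $y$. The vertex $S$ behaves as follows.

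- If $y=0$, it outputs $r$.
- If $y=1$ and $r\in\mathcal K$, it outputs $\sigma(r)$.
- If $y=1$ and $r=(x,x',u)$, it projects onto $u$, and outputs $x$ on success and $x'$ on failure.

When $y=1$, the vertex $T$ also measures in the basis output by $S$, and outputs the line.

In a classical representation let $\delta=\Lambda(R)\setminus(\alpha\cup\beta)$, and let $\rho$ be the latent variables outside $\Lambda(R)$. The functions at $W$, $S$ and $T$ give

$$y=f(r,\delta,\rho),\qquad S=h(y,\alpha,\rho),\qquad y=g(S,\beta,\rho).$$

Fix anchor values $\delta_0$ and $\rho_0$. On $\mathcal B_0$ we have $r=h(0,\alpha,\rho)$, so there $r$ depends only on $\alpha$, and takes every value. Hence $f(\cdot,\delta_0,\rho_0)\equiv0$.

At $(\delta_0,\rho_0)$, therefore, $y=0$ for all $\alpha$ and $\beta$, and $S$ takes every value as $\alpha$ varies. It follows that $g(\cdot,\cdot,\rho_0)\equiv0$, so $y=0$ whenever $\rho=\rho_0$. As $R$ does not see $\rho$, we have $r=h(0,\alpha,\rho_0)$ in every configuration. In particular, $r$ is independent of $(\beta,\rho)$.

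Let $E$ be the event that $g(x,\beta,\rho)=1$ for some $x\in\mathcal K$. It contains the event $y=1$. If $g(x,\beta,\rho)=1$ and $r=x$, then $y=0$ is impossible. So $S=\sigma(x)$, and $g(\sigma(x),\beta,\rho)=1$ as well. Going round the cycle, we find that $y=1$ whenever $E$ occurs and $r\in\mathcal K$. By independence $\Pr(E)=\eta$, so $E$ is exactly the event $y=1$.

Fix $(\beta,\rho)$ in $E$, and let $Y_x\in x$ be the line output by $T$ when $S=x$. Taking $r=(x,x',u)$ with $x\ne x'$ shows that $Y_x=u$ or $Y_{x'}\ne u$. So the lines $Y_x$ include exactly one member of each basis, contradicting (KS). ∎

### A.3 Proof of Theorem 4.3

We use the completeness of d-separation: an independence which holds in every discrete distribution that factorizes according to a DAG is given by a d-separation (Meek, 1995).

**4 implies 2 and 3.** Orient the adjacencies along the given order to obtain a DAG $\mathcal H$. Any distribution in its model $\mathcal C(\mathcal H)$ is generated by making each $A$ a function of its earlier neighbours and of an independent noise variable $\varepsilon_A$. Store $\varepsilon_A$ in the latent variable provided by (R2).

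We claim that each $B$ can compute each earlier neighbour $A$ from its own arguments in $\mathcal G$, and use induction on $A$. This is clear if $A\to B$. Otherwise $B$ sees $\varepsilon_A$, and $A\leftrightarrow B$. Any earlier neighbour $H$ of $A$ has $H\ast\!\!\to A$ by (R2), and hence $H\sim B$ by (R3). By induction $B$ can compute all such $H$, and therefore $A$. Thus $\mathcal C(\mathcal H)\subseteq\mathcal C(\mathcal G)$.

By completeness, every d-separation of $\mathcal G$ holds in $\mathcal H$. Then (R1) and Lemma A.4 give $\mathcal I(\mathcal G)=\mathcal C(\mathcal H)$. So all the models coincide.

**3 implies 2, and 2 implies 1.** If $\mathcal C(\mathcal G)=\mathcal C(\mathcal H)$, then by completeness every d-separation of $\mathcal H$ holds in $\mathcal G$. Hence $\mathcal I(\mathcal G)\subseteq\mathcal C(\mathcal G)$. The second implication follows from $\mathcal C\subseteq\mathcal Q\subseteq\mathcal I$.

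**1 implies 4.** Suppose there is no gap. Theorem 4.1 gives (R1), and the standard order satisfies (R3). In that order, the later non-child neighbours of a vertex are joined to it by pure edges, and are pairwise adjacent by (R3). Condition (R2) follows at once in class (c), and by Lemma A.5 in class (d).

For classes (a) and (b), suppose that some non-empty $\mathbf K\subseteq\mathbf V$ has no eligible vertex. By Remark 4.4 it suffices to derive a contradiction. Below, "earlier" refers to the standard order.

*Choosing $R$, $S$ and $T$.* Let $R$ be the first vertex of $\mathbf K$. It has no parent in $\mathbf K$, and is not the middle of an unshielded collider with an end in $\mathbf K$. Let $\mathbf N$ be the set of vertices of $\mathbf K$ joined to $R$ by pure edges. Its members are pairwise adjacent, and $\{R\}\cup\mathbf N$ is unconfounded.

Some triple $\{R,S,T\}$ with $S,T\in\mathbf N$ is unconfounded. This is clear in class (a). If it failed in class (b), then $\mathbf N$ would consist of all three other vertices, and every triple containing $R$ would be confounded. By Lemma A.5 some member of $\mathbf N$ would have a child, and that member would be eligible.

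Choose such a triple with $S$ as early as possible. Then $S$ precedes $T$. The edge between them is not pure, by Lemma A.5, so $S\to T$.

*Obstacles.* Let $A\in\mathbf K$ have a child, and suppose $R\leftrightarrow A$. Call $H\ne R$ an *obstacle* for $A$ if

- $H$ is a non-child neighbour of $A$,
- $\{R,A,H\}$ is unconfounded, and
- either $H\in\mathbf K$ or $H\not\sim R$.

The last condition ensures that $H\not\to R$.

Every such $A$ has an obstacle. Note that $R$ is a non-child neighbour of $A$, and that in class (b) there is at most one other. If $A$ and its non-child neighbours in $\mathbf K$ are unconfounded, any of these neighbours other than $R$ is an obstacle.

Otherwise, since $A$ is not eligible, it is the middle of an unshielded collider with an end in $\mathbf K$. By (N1) neither end is a child of $A$. One end is $R$: in class (a) because $R$ is now the only non-child neighbour in $\mathbf K$, and in class (b) by counting. The other end is an obstacle.

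*Obstacles for $S$.* Let $W$ be the earliest obstacle for $S$. It is distinct from the child $T$. The edge between $W$ and $S$ is not pure, by Lemma A.6. So $W\to S$, and (3) holds. Lemmas A.7 and A.8(i) together cover the case $R\not\leftrightarrow W$. Hence $R\leftrightarrow W$, and so $W\in\mathbf K$. Therefore $W$ has an obstacle $W'$, and $W'\ne S$.

*Class (a).* If the edge between $W'$ and $W$ is pure, Lemma A.8(iii) gives a gap. So $W'\to W$. Being earlier than $W$, the vertex $W'$ is neither a child of $S$ nor an obstacle for $S$. Since all triples are unconfounded, this forces $W'\not\sim S$. Then $W'\not\leftrightarrow R$, because otherwise $W'\leftrightarrow R\leftrightarrow S$ would be an unshielded collider with an end in $\mathbf K$. Now Lemma A.8(ii) gives a gap.

*Class (b).* Here $W'=T$. This vertex is a descendant of $W$ but not a child, so $W\leftrightarrow T$ is pure. All three triples containing $R$ are unconfounded. If $\{W,S,T\}$ is also unconfounded, Lemma A.8(iii) gives a gap. Otherwise Lemma A.9 does.

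In every case we have a contradiction, so $\mathcal G$ is reducible. ∎
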